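\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Oh}{\widehat{O}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\dmg}{\operatorname{dmg}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\vin}{\mathrm{in}}
\newcommand{\vout}{\mathrm{out}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\title{Faster Worst-Case Path and Tree Reporting in Dynamic Digraphs\\ Against an Adaptive Adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider fully dynamic reachability with certificates: a query asks for a path between two given vertices, or for a reachability tree from a given source. Karczmarz, Mukherjee and Sankowski (STOC 2022) gave the first subquadratic data structures for these problems that withstand an adaptive adversary. With today's matrix multiplication exponents, their bounds in acyclic graphs are $n^{3/2+o(1)}$ for paths and $n^{7/4+o(1)}$ for trees. In general digraphs their update times are amortized and at least as large.

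We show that in \emph{general} digraphs, with \emph{worst-case} update and query times and against an adaptive adversary, trees can be reported in $n^{3/2+o(1)}$ time and paths in $O(n^{1.451})$ time. The first bound matches the dynamic matrix inverse bound for single-source reachability without certificates. The proofs rest on two tools. One protects randomized witness sampling against adaptivity at polylogarithmic cost. The other represents a dynamic digraph by a slowly changing acyclic graph on $n^{1+o(1)}$ vertices.
\end{abstract}

\section{Introduction}

In the fully dynamic reachability problem, a digraph $G=(V,E)$ on $n$ vertices undergoes single-edge insertions and deletions, and queries ask which vertices can reach which. For dense graphs, the known solutions with subquadratic update and query times are algebraic. Demetrescu and Italiano~\cite{DI05} for DAGs, and Sankowski~\cite{San04} for all digraphs, obtained $n^{1+\rho+o(1)}$ worst-case time per update and $n^{\rho+o(1)}$ per queried pair. A single-source query thus also takes $n^{1+\rho+o(1)}$ time. Here $\rho$ is defined by $\omega(1,\rho,1)=1+2\rho$, where $\omega(1,\alpha,1)$ is the exponent of multiplying an $n\times n^\alpha$ matrix by an $n^\alpha\times n$ matrix. The bound known in 2022 was $\rho<0.529$, and it has recently been shown that $\rho=1/2$~\cite{Uzn26,ABZ26}.

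These data structures decide whether a path exists but do not produce one. Extracting a path by random sampling is risky, since an \emph{adaptive adversary} learns about the random bits from the output and can choose its updates accordingly. Karczmarz, Mukherjee and Sankowski~\cite{KMS22} were the first to overcome this in subquadratic time. They studied two kinds of queries: reporting an $s\to t$ path, and reporting a single-source reachability tree. In DAGs they obtained worst-case update and query times $n^{1+\rho+o(1)}$ and $n^{(3+\rho)/2+o(1)}$, respectively. For general digraphs they gave a reduction to decremental strongly connected components, which yields $n^{11/6+o(1)}$ amortized update time. Faster flow algorithms have since lowered the exponent $11/6$ to $7/4$ (see~\cite{AB24}). Even with an optimal decremental data structure, the reduction would only give amortized versions of the DAG bounds.

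Worst-case bounds for general digraphs have come from work on shortest paths. Alokhina and van den Brand~\cite{AB24} report paths with exponent $1.816$, and van den Brand and Karczmarz~\cite{BK23} report trees with exponent $1.967$ (both evaluated with the matrix multiplication bounds of the time). Whether reporting is inherently more expensive than deciding was asked in~\cite{AB24}.\footnote{A very recent preprint~\cite{Sub26} applies new matrix multiplication data structures to dynamic reachability and path problems. Only an excerpt was available to us. It discusses the acyclic and incremental results of~\cite{KMS22} but does not state the new exponents, so we do not compare with them.}

\subsection{Our results}

Our first result is that, in any digraph, a reachability tree can be reported within the time that the data structure of~\cite{San04} needs to list its vertices.

\begin{theorem}\label{t:tree}
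There is a data structure that maintains an arbitrary digraph under single-edge insertions and deletions and reports a single-source reachability tree from any query vertex. Updates and queries take $n^{1+\rho+o(1)}=n^{3/2+o(1)}$ worst-case time. It is Monte Carlo randomized and correct with high probability against an adaptive adversary.
\end{theorem}

Our second result is that a single path is polynomially cheaper, even though it may have $\Theta(n)$ edges.

\begin{theorem}\label{t:path}
There is a data structure that maintains an arbitrary digraph under single-edge insertions and deletions and, given $s,t\in V$, reports a simple $s\to t$ path if one exists. Updates and queries take $O(n^{1.451})$ worst-case time. It is Monte Carlo randomized and correct with high probability against an adaptive adversary.
\end{theorem}

Together the theorems improve all four fully dynamic reporting bounds of~\cite{KMS22}. The table lists the exponents, all evaluated with the current matrix multiplication and flow algorithms.

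\begin{center}
\begin{tabular}{l|c|c|c}
 & \cite{KMS22}, DAGs & \cite{KMS22}, all digraphs & this paper, all digraphs\\
 & (worst-case) & (amortized) & (worst-case)\\ \hline
path & $1.5$ & $1.75$ & $\mathbf{1.451}$\\
tree & $1.75$ & $1.75$ & $\mathbf{1.5}$
\end{tabular}
\end{center}

The improvement does not depend on the recent progress in matrix multiplication. With the bounds used in~\cite{KMS22}, our exponents are $1.51$ for paths and $1.529$ for trees. Theirs were $1.529$ and $1.765$ in DAGs, and $1.834$ in general.

We do not close the gap for a single pair: deciding whether an $s\to t$ path exists~\cite{BNS19} is still polynomially faster than the bound of Theorem~\ref{t:path}.

\section{Preliminaries}

We write $N^-(v)$ for the set of in-neighbors of $v$, and $R(s)$ for the set of vertices reachable from $s$, including $s$. A \emph{reachability tree} from $s$ is an out-tree in $G$ with root $s$ and vertex set $R(s)$. Logarithms are binary, and $\Oh(\cdot)$ hides $n^{o(1)}$ factors.

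We allow polynomial preprocessing time and assume that the number of operations is polynomial. \emph{With high probability} (w.h.p.) means with probability $1-n^{-c}$ for any desired constant $c$. The adversary sees all answers but not the random bits. An operation that exceeds its time bound is aborted and counted as an error.

Let $\omega=\omega(1,1,1)$ and $\mu(\alpha)=\omega(1,\alpha,1)-\alpha$. Thus $\mu(\rho)=1+\rho$ and $\mu(\alpha)\ge 2-\alpha$. The exponent of a matrix product does not change when its three dimensions are permuted. The following bound, which extends~\cite{Ope26}, is used only to obtain numerical values.

\begin{theorem}[\cite{Uzn26,ABZ26}]\label{t:mm}
For $\alpha\ge 1/2$ we have $\mu(\alpha)\le 1+\frac{1}{4\alpha}$. In particular, $\rho=1/2$ and $\omega\le 9/4$.
\end{theorem}

We use two algorithms as black boxes.

\begin{theorem}[\cite{San04}]\label{t:san}
After $\Oh(n^\omega)$ preprocessing, a digraph can be maintained under edge updates in $\Oh(n^{1+\rho})$ worst-case time so that a reachability query takes $\Oh(n^\rho)$ time. The answers are correct w.h.p.
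\end{theorem}

\begin{theorem}[\cite{BCK23}]\label{t:flow}
An integral maximum flow in a network with $m$ edges and polynomially bounded integer capacities can be computed deterministically in $m^{1+o(1)}$ time.
\end{theorem}

The next observation is standard.

\begin{observation}\label{o:unique}
Suppose a component has its own random bits, is asked only questions with a unique correct answer, and is correct w.h.p.\ on every fixed sequence of operations. Then it may be analyzed as an exact oracle, even under adaptive use.
\end{observation}

Indeed, the execution with an exact oracle is independent of the component's bits, and the real execution follows it until the first error.

\section{Fully dynamic tree reporting in DAGs}\label{s:dag}

As observed in~\cite{KMS22}, a reachability tree in a DAG is obtained by choosing, for each $t\in R(s)\setminus\{s\}$, any vertex of $N^-(t)\cap R(s)$. In this section we show how to find such vertices against an adaptive adversary. The data structure works in every digraph; acyclicity is used only at the end of the section.

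\subsection{Testing sets of in-neighbors}

We begin with a variant of the lazily updated matrix inverse of~\cite{San04,BNS19}. It stores a digraph and a set of \emph{marked} vertices. An \emph{operation} inserts or deletes an edge, or marks or unmarks a vertex. Each vertex also owns some subsets of $V$, called its \emph{tests}.

\begin{lemma}\label{l:tests}
Let $\alpha\in[1/2,1)$ and $k=\lceil n^\alpha\rceil$. Suppose each vertex has $m$ tests and $\Oh(k)$ vertices are marked at any time. There is a data structure that performs an operation, together with the replacement of $\polylog n$ tests, in $\Oh(m\,n^{\mu(\alpha)}+k^2)$ worst-case time. It explicitly maintains reachability between marked vertices.

Given distinct marked vertices $s_1,\dots,s_q$, let $R_i=R(s_1)\cup\dots\cup R(s_i)$. After $\Oh(k^2)$ preparation, each of the following is decided in $\Oh(k)$ time, correctly w.h.p.:
\begin{enumerate}[(a)]
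\item whether $v\in R_i$, for given $v$ and $i$;
\item whether $X\cap N^-(t)\cap R_i\ne\emptyset$, for given $i$ and a test $X$ of $t$ that was not replaced during the last $2k$ operations.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=I-A$, where $A_{uv}$ is an indeterminate $y_{uv}$ if $uv\in E$ and is zero otherwise. We work modulo a prime $p>n$ of sufficiently large polynomial size. The polynomial $\det M$ has degree at most $n$ and constant term $1$. For $S,Y\subseteq V$, the power series $\mathbf 1_S^\top M^{-1}\mathbf 1_Y$ is the sum of the monomials of all walks from $S$ to $Y$. Its constant term is $|S\cap Y|$, and the monomial of a nonempty simple path from $S$ to $Y$ has coefficient $1$. Hence it is nonzero exactly when $S$ reaches $Y$. We substitute random values for all $y_{uv}$ at the start. By the Schwartz--Zippel lemma, w.h.p.\ $M$ is always invertible and no nonzero expression that we evaluate vanishes.

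Let $B$ have a column $\mathbf 1_{X\cap N^-(t)}$ for each test $X$ of each vertex $t$, and also the $n$ unit columns. Put $P=M^{-1}B$, so that $M^{-1}$ is a submatrix of $P$. Both kinds of queries ask whether the entries in rows $s_1,\dots,s_i$ of one column of $P$ have a nonzero sum.

We store the matrix $P_0=M_0^{-1}B_0$ from some moment at most $2k$ operations ago. With $\Delta=M-M_0$, we have
\begin{equation}\label{e:lazy}
P=P_0+M^{-1}\bigl(B-B_0-\Delta P_0\bigr).
\end{equation}
We also store the current submatrix $M^{-1}[J,J]$, where $J$ consists of the marked vertices and the endpoints of the edges updated in the last $2k$ operations. Consider a column that has not been replaced. In this column the bracket in~\eqref{e:lazy} is zero outside $J$, and it can be computed in $O(k)$ time from the list of recent updates. So a query takes $\Oh(k)$ time once we have the prefix sums of the rows $s_1,\dots,s_q$ of $M^{-1}[J,J]$.

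To add a vertex $v$ to $J$, obtain $M^{-1}[J,v]$ from~\eqref{e:lazy}. Then obtain $M^{-1}[v,J\cup\{v\}]$ from $M^{-1}=M_0^{-1}-M_0^{-1}\Delta M^{-1}$. To update an edge, add its endpoints to $J$ and apply the Sherman--Morrison formula to $M^{-1}[J,J]$. Each of these steps takes $\Oh(k^2)$ time.

Every $k$ operations we compute the whole of $P$ from its value $k$ operations earlier. The Woodbury identity gives $M^{-1}$ in $\Oh(n^{\omega(1,\alpha,1)})$ time. The unreplaced columns follow from~\eqref{e:lazy} by a product of dimensions $n\times O(k)\times mn$. The replaced columns follow from $P=M^{-1}B$ by a product of dimensions $n\times n\times \Oh(k)$. We spread this $\Oh(m\,n^{\omega(1,\alpha,1)})$ work over the next $k$ operations, and then the result becomes the new $P_0$.
\end{proof}

By Observation~\ref{o:unique}, we treat the answers of Lemma~\ref{l:tests} and Theorem~\ref{t:san} as exact from now on.

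\subsection{Samplers}

Tests are turned into vertices by the usual method for finding witnesses of Boolean matrix products~\cite{AGMN92,Sei95}.

\begin{lemma}\label{l:sampler}
There is a random family of $O(\log^3 n)$ subsets of $V$, called a \emph{sampler}, with the following property. Knowing which of its sets intersect a nonempty set $W\subseteq V$, in $\polylog n$ time we either output an element of $W$ or \emph{fail}. For fixed $W$, the failure probability is at most $n^{-8}$, and conditioned on success the output is uniform in $W$.
\end{lemma}

\begin{proof}
For each $j=0,\dots,\lceil\log n\rceil$, draw $\Theta(\log n)$ sets that contain each vertex independently with probability $2^{-j}$. For each drawn set $X$ and each bit position, the family contains the two parts into which this bit of the vertex number splits $X$. We have $|X\cap W|=1$ if and only if, for each position, exactly one part meets $W$. In that case the answers spell out the common element, and we output it for the first such $X$. For a suitable $j$, each drawn set has $|X\cap W|=1$ with constant probability. Uniformity follows by symmetry.
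\end{proof}

A sampler owned by $t$ is \emph{bad} in a graph if it fails on some nonempty set of the form $N^-(t)\cap R(s)$. An adversary who knows the samplers can make some of them bad. However, it needs about one update for each.

\begin{lemma}\label{l:bad}
Fix a digraph and an integer $1\le f\le 2n$, and give each vertex an independent sampler. With probability at least $1-n^{-f}$, the following holds for \emph{every} sequence of at most $f$ edge updates: fewer than $f$ samplers are bad at some moment during the sequence.
\end{lemma}

\begin{proof}
It suffices to consider the at most $n^{2f}$ sequences of length exactly $f$. Fix one. Each sampler is bad at some moment with probability at most $(f+1)\cdot n\cdot n^{-8}\le n^{-5}$, independently of the others. So $f$ samplers are bad with probability at most $\binom nf n^{-5f}\le n^{-4f}$. A union bound finishes the proof.
\end{proof}

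\subsection{Finding predecessors against an adaptive adversary}

Given sources $s_1,\dots,s_q$, let $\rk(v)$ be the least $i$ with $v\in R(s_i)$, or $\infty$ if there is none. The partition into ranks is also used in~\cite{KMS22}. A \emph{predecessor} of a vertex $t$ of finite rank $i$ is an in-neighbor of the same rank. No in-neighbor of $t$ has smaller rank, so the set of predecessors is
\begin{equation}\label{e:pred}
N^-(t)\cap R_i=N^-(t)\cap R(s_i).
\end{equation}
It is nonempty if $t\ne s_i$. By Lemma~\ref{l:tests}, a sampler of $t$ can be evaluated on this set in $\Oh(k)$ time.

One tree query may expose the samplers of all $n$ vertices, while we can replace only a few per operation. We therefore keep backup samplers and consult them only after a failure. Few backups get exposed, so they can be replaced sooner, and then even fewer of them fail.

\begin{lemma}\label{l:pred}
Let $\alpha\in[1/2,1)$ and $k=\lceil n^\alpha\rceil$. There is a data structure for a digraph with $\Oh(k)$ marked vertices that performs an operation in $\Oh(n^{\mu(\alpha)}+k^2)$ worst-case time and explicitly maintains reachability between marked vertices. Given distinct marked sources $s_1,\dots,s_q$, after $\Oh(k^2)$ preparation it does each of the following in $\Oh(k)$ time:
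\begin{enumerate}[(a)]
\item compute the rank of a vertex;
\item for a vertex $t\neq s_i$ of finite rank $i$, return a predecessor of $t$ or fail.
\end{enumerate}
W.h.p., even against an adaptive adversary, it fails on only $O(k)$ distinct vertices between any two consecutive operations.
\end{lemma}

\begin{proof}
Ranks are found by binary search with Lemma~\ref{l:tests}(a).

Let $f_0$ be the power of two in $[n,2n)$, let $f_j=f_0/2^j$, and let $h$ be the largest index with $f_h\ge 4k$. There are \emph{tiers} $0,\dots,h$. Tier $j$ divides time into \emph{periods} of $f_j$ operations, so each of its periods lies within one period of tier $j-1$. Each tier has two \emph{banks}, which are active in alternate periods. A bank holds an independent sampler for every vertex. The sets of all these samplers are the tests of Lemma~\ref{l:tests}, so $m=\polylog n$.

To find a predecessor of $t$, we consult its active samplers in tiers $0,1,\dots,h$, in this order, and stop at the first success. When a period of tier $j$ ends, the samplers of this tier consulted in it are replaced by fresh ones, four per operation. If there are at most $2f_j$ of them, this is finished in the first half of the next period. The second half has at least $2k$ operations, so the new tests are usable when the bank becomes active again. The time bounds follow.

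We claim that w.h.p., in every period of every tier $j$,
\begin{enumerate}[(i)]
\item at most $2f_j$ samplers of the tier are consulted, and
\item fewer than $f_j$ samplers of its active bank are ever bad.
\end{enumerate}
For $j=0$, (i) holds because $n\le f_0$. For $j>0$, the sampler of $t$ is consulted only after the sampler of $t$ in tier $j-1$ has failed. By~\eqref{e:pred}, the latter is then bad. Thus (ii) for tier $j-1$ implies (i) for tier $j$.

Now consider the start of a period of tier $j$, and suppose there has been no violation so far. No sampler now in the active bank has ever been consulted, and a sampler affects the answers only when it is consulted. Hence, conditioned on the past operations and answers, these samplers are independent and have their original distribution. This conditioning also fixes the current graph. By Lemma~\ref{l:bad} with $f=f_j$, property (ii) holds in this period with probability at least $1-n^{-f_j}$, however the updates are chosen. A union bound over all periods proves the claim.

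A request fails only if its sampler in tier $h$ is bad. Within a period of that tier, this happens for fewer than $f_h<8k$ vertices.
\end{proof}

This already proves Theorem~\ref{t:tree} for DAGs. Take $\alpha=\rho$, mark the source, compute all ranks, and request a predecessor of every other reachable vertex. For each of the $O(k)$ failures, scan the incoming edges. The total time is $\Oh(n^{1+\rho})$.

\section{Overview of the remaining results}

In a general digraph, arbitrary predecessors may form cycles. We therefore run Lemma~\ref{l:pred} on an acyclic graph $D$ that represents $G$, apart from a small set of \emph{free} vertices. The other vertices are grouped into \emph{classes}, each of which is strongly connected in a known sparse subgraph. A path in $D$ follows edges of $G$ and may jump within a class.

Static reductions to DAGs on $n^{1+o(1)}$ vertices were developed by Haeupler, Jiang and Saranurak~\cite{HJS26}. Our classes form a kind of directed expander hierarchy~\cite{BGS20,BBST24}, and the jumps resemble the shortcuts of~\cite{BBLST25}. The new difficulty is that every changed edge of $D$ costs an algebraic update. We cannot, for instance, define $D$ by keeping the edges that go forward in some vertex order, because a new order may change $\Theta(n^2)$ of them. In our construction all copies of $E$ are complete, and the other edges of a vertex depend only on a short label. Acyclicity comes from requiring consecutive classes of the same level to differ in a bit of their names.

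Section~\ref{s:hier} builds the classes with the cut-matching game of Khandekar, Rao and Vazirani~\cite{KRV09}, in its directed form~\cite{Lou10} and with some unrouted edges as in~\cite{CGL20}. After a deletion we must remove few vertices from the classes in the worst case. Such pruning has been studied for undirected expanders and routers~\cite{MGS25,HR25}. We need only strong connectivity, and for this a cup game in the style of Dietz and Sleator~\cite{DS87} suffices. Section~\ref{s:tree} rebuilds the levels at geometrically spaced frequencies, as in~\cite{NSW17}, and proves Theorem~\ref{t:tree}.

For Theorem~\ref{t:path} we take $k\gg\sqrt n$, which makes updates cheaper. Then we can afford neither one predecessor request per path vertex nor the computation of all ranks. Section~\ref{s:path} finds most path edges within blocks of a topological order of $D$, where queries are faster, and handles the failed requests separately.

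\section{Representing a general digraph by a DAG}\label{s:hier}

Throughout, $L=\lceil\sqrt{\log n}\,\rceil$, and $\lambda\ge2$ is an integer with $\lambda=n^{o(1)}$, fixed in Section~\ref{s:tree}. Put $\eta=21\lambda\lceil\log n\rceil$, and let $r=\Theta(\log^2 n)$ be sufficiently large.

\subsection{Mixers}

Let $\sigma_1,\dots,\sigma_r$ be permutations of a set $Z\subseteq V$. We call a pair $(j,v)$ a \emph{link} from $v$ to $\sigma_j(v)$. A \emph{run} starts at a vertex of $Z$ and makes $r$ steps. In step $j$ it either stays at its current vertex $v$ or uses the link $(j,v)$. Each run has weight $2^{-r}$. Let $P(u,v)$ be the total weight of the runs from $u$ to $v$. The matrix $P$ is doubly stochastic, and so is its analogue for any smaller number of steps.

The permutations form a \emph{mixer} if $P(u,v)\le 4/(3|Z|)$ for all $u,v$. A link is \emph{routed} if it is given with a path in $G$ from its start to its end.

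\begin{lemma}\label{l:decomp}
Given $G$ and a set $T\subseteq V$ of \emph{terminals}, in $\Oh(n^2)$ time one can compute, w.h.p.:
\begin{enumerate}[(1)]
\item a set $S\subseteq V$ with $|S|\le |T|/\eta$;
\item an ordered partition of $V\setminus S$ with no edge from a later part to an earlier one;
\item a mixer on the terminals of each part.
\end{enumerate}
All but $|T|/\eta$ links in total are routed, and each vertex lies on at most $\kappa=\eta^2\polylog n$ of their paths.
\end{lemma}

\begin{proof}
Let $\theta=1/(2r\eta)$, $d=\lceil(\ln n)/\theta\rceil$ and $c=d\eta$. We process a set $U$, initially $V$, recursively. Let $Z=T\cap U$ and $z=|Z|$. If $z\le1$, then $U$ becomes a part with a trivial mixer. Otherwise we try to construct $\sigma_1,\dots,\sigma_r$ in $r$ rounds.

In each round we choose disjoint sets $A,B\subseteq Z$ of size $\lfloor z/2\rfloor$ by a rule given below. Using Theorem~\ref{t:flow}, we find a largest family of paths in $G[U]$ from $A$ to $B$ with distinct starts, distinct ends, and at most $c$ paths through any vertex. We do the same from $B$ to $A$. Suppose both families have at least $|A|-\theta z$ paths. Then we extend their endpoint pairs to a permutation that exchanges $A$ and $B$ and fixes the remaining vertex, if there is one. At most $2\theta z$ of its links are unrouted. If all rounds succeed, $U$ becomes a part.

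Suppose instead that one family is too small, say the one from $A$ to $B$. A minimum cut gives sets $A'\subseteq A$, $B'\subseteq B$ and $X\subseteq U$ with
\[
|A'|+|B'|+c|X|<|A|-\theta z
\]
such that every path in $G[U]$ from $A\setminus A'$ to $B\setminus B'$ meets $X$. Let $U_2$ be the set reachable from $A\setminus(A'\cup X)$ in $G[U\setminus X]$, and let $U_1=U\setminus(X\cup U_2)$. No edge goes from $U_2$ to $U_1$. We discard the permutations, add $X$ to $S$, and recurse on $U_1$ and $U_2$, placing the parts of $U_1$ first.

The set $U_1$ avoids $A\setminus A'$, and $U_2$ avoids $B\setminus B'$. So each has fewer than $(1-\theta)z$ terminals, and splits occur on at most $d$ levels of the recursion. Since $|X|\le z/c$, we get $|S|\le d|T|/c=|T|/\eta$. At most $2\theta r|T|=|T|/\eta$ links are unrouted, and a vertex lies on $O(rc)$ paths. The sets on one level of the recursion are disjoint, so the total time is $\Oh(n^2)$.

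It remains to choose $A$ and $B$ so that the permutations form a mixer. We follow~\cite{KRV09}. Let $P$ be the matrix of the rounds so far, let $p_v=P(\cdot,v)-\mathbf 1/z$, and let $\Phi=\sum_v\|p_v\|^2$. Initially $\Phi\le n$. A new permutation $\sigma$ replaces $p_{\sigma(v)}$ by $(p_v+p_{\sigma(v)})/2$, so it decreases $\Phi$ by $\frac14\sum_v\|p_v-p_{\sigma(v)}\|^2$.

Draw $\xi\in\{-1,1\}^Z$ uniformly and compute all values $y_v=\langle\xi,p_v\rangle$ in $O(rz)$ time by applying the earlier rounds to $\xi$. Let $A$ and $B$ hold the smallest and the largest $\lfloor z/2\rfloor$ values, and let $\bar y$ be a median. Since $\sum_v y_v=0$ and $\sigma$ exchanges $A$ and $B$,
\[
\sum_v (y_v-y_{\sigma(v)})^2\ \ge\ 2\sum_v(y_v-\bar y)^2\ \ge\ 2\sum_v y_v^2 .
\]
By Hoeffding's inequality, with probability at least $1-n^{-2}$ all pairs satisfy $(y_u-y_v)^2\le 8\ln n\cdot\|p_u-p_v\|^2$. The sum $\sum_v y_v^2$ has expectation $\Phi$ and never exceeds $n\Phi$. Define $\Phi$ to be zero once a round fails. Then the expected decrease of $\Phi$ in a round is at least $(\Phi-\Phi/n)/(16\ln n)$. By Markov's inequality, after $r$ rounds $\Phi\le 1/(9n^2)$ w.h.p. If all rounds succeeded, every entry of $P$ is then at most $1/z+1/(3n)\le 4/(3z)$.
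\end{proof}

Suppose some links are declared \emph{dead}, and the others \emph{live}. A run is dead if it uses a dead link. The \emph{damage} $\dmg(v)$ is the weight of the dead runs starting at $v$ plus the weight of the dead runs ending at $v$. All damages in a mixer can be computed in $O(r|Z|)$ time by dynamic programming.

\begin{lemma}\label{l:damage}
When a link dies, no damage decreases and the sum of the damages grows by at most $1$. Any two vertices of a mixer with damage below $1/3$ reach each other along live links.
\end{lemma}

\begin{proof}
By double stochasticity, the runs using a given link have total weight $1/2$. Each is counted twice, which proves the first claim. Let $\dmg(u),\dmg(v)<1/3$. The live runs from $u$ have weight more than $2/3$, so they end at more than $|Z|/2$ vertices. Similarly, the live runs to $v$ start at more than $|Z|/2$ vertices. These two sets intersect.
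\end{proof}

\subsection{The hierarchy}

A \emph{hierarchy of depth $i\le L$} for $G$ has levels $1,\dots,i$. Level $j$ stores an output of Lemma~\ref{l:decomp} for the graph at the time the level was created. We write $\pi_j(v)$ for the position of the part containing $v$. A link is dead if it is unrouted or if an edge of its path has been deleted since then.

Each vertex has a \emph{label}. Either the vertex is \emph{free}, or it has a level $\ell(v)\in\{1,\dots,i\}$ and a \emph{name} in $\{0,\dots,n-1\}$. A free vertex has $\ell(v)=\infty$. A \emph{class} is a maximal set of non-free vertices with the same level and name. For every $j\le i$ we require:
\begin{enumerate}[label=(H\arabic*)]
\item If $\ell(v)\le j$, then $\pi_j(v)$ is defined. If $uv\in E$ and $\ell(u),\ell(v)\le j$, then $\pi_j(u)\le\pi_j(v)$.
\item Two vertices of level $j$ have the same name if and only if they agree in all of $\pi_j,\dots,\pi_i$.
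\item Vertices of level $j$ are terminals of level $j$, and their damages there satisfy $\sum_{\ell(v)=j}n^{6\dmg(v)}\le n$.
\end{enumerate}
Freeing a vertex preserves these conditions. In the hierarchy of depth $0$ all vertices are free.

Let $H\subseteq G$ be the union of the paths of all live links. It has $\Oh(n)$ edges. By (H2) a class lies within one mixer, and by (H3) its vertices have damage at most $1/6$. So Lemma~\ref{l:damage} shows that \emph{the vertices of a class are strongly connected in $H$}.

\begin{lemma}\label{l:prune}
When $d$ links of a level die, (H3) can be restored in $\Oh(dn)$ time by freeing at most $6d\lceil\log n\rceil$ vertices.
\end{lemma}

\begin{proof}
The vector of damage increases has sum at most $d$. Divide it into $6d\lceil\log n\rceil$ equal portions and add them one at a time. After each portion, free the vertex of this level with the largest current value, if any remains.

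Let $x_v$ be the values before a portion $(e_v)$, and put $g_v=6e_v\log n$, so that $\sum_v g_v\le 1$. Since $2^g-1\le g$ on $[0,1]$, the sum in (H3) grows by
\[
\sum_v n^{6x_v}(2^{g_v}-1)\le \max_v n^{6x_v},
\]
where $v$ ranges over the vertices still at this level. Freeing the vertex with the largest value removes at least this much.
\end{proof}

\begin{lemma}\label{l:hier}
There is a number $\phi=n^{o(1)}$, $\phi\ge 2$, such that a hierarchy supports the following.
\begin{enumerate}[(a)]
\item An edge update takes $\Oh(n)$ time, frees at most $\phi$ vertices, and changes no other labels.
\item If the depth is $i<L$ and $f$ vertices are free, then level $i+1$ can be added in $\Oh(n^2)$ time, w.h.p. This changes $\Oh(f)$ labels and leaves at most $f/(3\lambda)$ vertices free.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For an insertion, free both endpoints. A deletion kills at most $\kappa$ links per level, and we apply Lemma~\ref{l:prune}. Thus $\phi=6L\kappa\lceil\log n\rceil$ suffices.

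(b) Apply Lemma~\ref{l:decomp} to the current graph, with the free vertices as $T$. Give level $i+1$ to $T\setminus S$ and free all of $S$. Treat the unrouted links as having just died, and apply Lemma~\ref{l:prune}. Now (H1) and (H3) hold, and at most $7\lceil\log n\rceil f/\eta=f/(3\lambda)$ vertices are free. Name the vertices of the new level according to $\pi_{i+1}$.

To restore (H2), we split each old class according to $\pi_{i+1}$. Call a vertex of an old class \emph{stable} if its damage would stay below $1/3$ if all links whose paths meet $S$ were dead as well. There are at most $\kappa|S|$ such links per level. Since actual damages are at most $1/6$, Lemma~\ref{l:damage} shows that at most $6L\kappa|S|$ vertices are unstable. By the same lemma, the stable vertices of a class are strongly connected in $G[V\setminus S]$, so they lie in one part. The piece of the class in that part keeps its name, and the other pieces get unused names. At most $f+|S|+6L\kappa|S|=\Oh(f)$ labels change.
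\end{proof}

Randomness is used only to construct mixers, with fresh bits each time. Once they exist, the guarantees hold for all update sequences. The hierarchy therefore works against an adaptive adversary.

\subsection{The DAG of a hierarchy}

We define graphs $D_0,\dots,D_L$. For each $v\in V$, each of them has a source $v^{\vout}$ and a sink $v^{\vin}$, called \emph{ports}. The graph $D_0$ has an edge $u^{\vout}v^{\vin}$ for every $uv\in E$. We call $uv$ the \emph{original} of this edge and of all its copies.

For $j\ge1$, the graph $D_j$ consists of its own ports, a \emph{hub} for each of the $n$ possible names, and several disjoint copies of $D_{j-1}$. There is a \emph{first} copy, a \emph{last} copy, and a \emph{middle} copy $(p,b)$ for every bit position $p$ and every $b\in\{0,1\}$. We add the following edges, which have no originals.
\begin{itemize}
\item For each $v\in V$, there is an edge from the port $v^{\vout}$ of $D_j$ to $v^{\vout}$ in the first copy. There are edges from $v^{\vin}$ in the first and last copies to the port $v^{\vin}$ of $D_j$.
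\item Let $z$ have level $j$, and let $h$ be the hub of its name. There is an edge from $z^{\vin}$ in the first copy to $h$, and an edge from $h$ to $z^{\vout}$ in the last copy.
\item For the same $z$ and $h$, consider a middle copy $(p,b)$. If bit $p$ of the name of $z$ equals $b$, there is an edge from $h$ to $z^{\vout}$ in this copy. Otherwise there is an edge from $z^{\vin}$ in this copy to $h$.
\end{itemize}
Let $D=D_L$; from now on, ports are those of $D$. Its vertex set does not depend on $G$ or on the hierarchy, and has size $n\cdot O(\log n)^L=\Oh(n)$. \emph{Changing one edge of $G$ or one label changes only $O(\log n)^L=\Oh(1)$ edges of $D$.} Deleting an edge or freeing a vertex only removes edges from $D$.

\begin{lemma}\label{l:dag}
The graph $D$ has the following properties.
\begin{enumerate}[(1)]
\item If $G$ has a nonempty $u\to v$ path with no free interior vertex, then $u^{\vout}$ reaches $v^{\vin}$ in $D$.
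\item If $Q$ is a $u^{\vout}\to v^{\vin}$ path in $D$, then $H$ together with the originals of the edges of $Q$ contains a $u\to v$ path.
\item $D$ is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We show by induction that $D_j$ has this property for paths whose interior vertices have level at most $j$. This is clear for $j=0$. Let $z_1,\dots,z_g$ be the interior vertices of level $j$, in order. If $g=0$, use the first copy. Otherwise the first copy leads to the hub of $z_1$, and the last copy leads from the hub of $z_g$ to $v^{\vin}$. If $z_e$ and $z_{e+1}$ have different hubs, their names differ at some position $p$. If $b$ is that bit in the name of $z_e$, then the copy $(p,b)$ leads from the hub of $z_e$ to the hub of $z_{e+1}$.

(2) Consider a $u^{\vout}\to v^{\vin}$ path in $D_j$, and let $u_1v_1,\dots,u_gv_g$ be the originals along it. The path moves between copies of $D_{j-1}$ only through hubs. By induction on $j$,
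\begin{equation}\label{e:trace}
u_1=u,\quad v_g=v,\quad\text{and $v_e,u_{e+1}$ lie in one class of level at most $j$, for all $e<g$.}
\end{equation}
The vertices of a class are strongly connected in $H$, so the claim follows.

(3) The graph $D_0$ is acyclic. Suppose $D_{j-1}$ is acyclic and $D_j$ has a cycle. No edge enters the first copy from a hub, and no edge leaves the last copy for a hub. So the cycle alternates between hubs and middle copies. In particular, $j$ is at most the depth $i$ of the hierarchy.

Consider one passage through a middle copy, from $u^{\vout}$ to $v^{\vin}$. The vertices $u$ and $v$ have level $j$ and different names. By~\eqref{e:trace}, all originals on the passage have both endpoints of level at most $j$. For every $j'\in[j,i]$, the value of $\pi_{j'}$ does not decrease along such an edge by (H1), and is constant on classes of level at most $j$ by (H2). Hence $\pi_{j'}(u)\le\pi_{j'}(v)$. By (H2), at least one of these inequalities is strict. So $\pi_j+\dots+\pi_i$, which is constant on the class of each hub, strictly increases from each hub of the cycle to the next. This is impossible.
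\end{proof}

\section{Fully dynamic tree reporting in general digraphs}\label{s:tree}

\subsection{Updates}\label{s:updates}

Fix $\alpha\in[1/2,1)$ and $k=\lceil n^\alpha\rceil$. Let $\mathcal D$ be a data structure for arbitrary digraphs on $V(D)$ with $\Oh(k)$ marked vertices, in which an operation takes worst-case time $U$.

\begin{lemma}\label{l:schedule}
With $\Oh(U+n^{2-\alpha})$ worst-case time per update of $G$, one can have the following available at all times, w.h.p.:
\begin{enumerate}[(1)]
\item a decomposition $G=G^-\cup E^+$ with $|E^+|=O(k)$, and a hierarchy for $G^-$;
\item a set $F$ of $\Oh(k)$ vertices containing the free vertices and the endpoints of $E^+$;
\item an instance of $\mathcal D$ that holds the DAG of this hierarchy, with the ports of $F$ marked.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda=\lceil(n/k)^{1/L}\rceil$ and $K_i=\lambda^{L-i}k$. Then $K_L=k$ and $n\le K_0=\Oh(n)$. We measure time in updates and write $G_t$ for the graph at time $t$. To start the schedule below, the preprocessing runs it for $3K_1$ dummy updates.

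\smallskip\noindent\emph{Hierarchies.}
For each $i\in\{1,\dots,L\}$ and each multiple $t$ of $K_i$ there is a \emph{node} $(i,t)$. During the $K_i$ updates after time $t$, it builds a hierarchy of depth $i$ for $G_t$. For $i=1$ it adds a level to the hierarchy of depth $0$. For $i>1$, its \emph{parent} is the node $(i-1,t')$ with $K_{i-1}\le t-t'<2K_{i-1}$, which is complete at time $t$. The node copies its parent's graph and hierarchy, applies the updates between times $t'$ and $t$, and adds a level. By Lemma~\ref{l:hier}, this takes $\Oh(n^2)$ time.

By induction, a node of depth $i$ ends with at most $\phi K_i$ free vertices. Indeed, before the level is added there are at most $3\phi K_{i-1}$ of them; for $i=1$ this holds because $n\le K_0$. Lemma~\ref{l:hier} also shows that the DAGs of a node of depth $i>1$ and of its parent differ in $\Oh(K_{i-1})=\Oh(K_i)$ edges. The hidden factor does not depend on $i$.

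\smallskip\noindent\emph{Serving queries.}
A node $(L,t)$ is complete at time $t+k$. It then processes the updates issued after time $t$, two at a time, and has caught up by time $t+2k$. It serves the queries during $[t+2k,t+3k)$. Inserted edges are kept in $E^+$ until they are deleted, and their endpoints join $F$. Only deletions of the remaining edges are passed to the hierarchy, whose graph is $G^-$. Each update thus removes $\Oh(1)$ edges from the DAG and adds $\Oh(1)$ vertices to $F$. This gives (1) and (2).

\smallskip\noindent\emph{Instances of $\mathcal D$.}
Call $[t,t+3K_i)$ the \emph{lifetime} of $(i,t)$. Since $\lambda\ge2$, it contains the lifetimes of the node's children. We keep $3^L$ independent instances of $\mathcal D$, indexed by $\{0,1,2\}^L$. The node $(i,t)$ \emph{owns} those instances of its parent whose $i$-th coordinate is $(t/K_i)\bmod 3$. For $i=1$ it selects in this way from all instances. Two nodes of equal depth with overlapping lifetimes own disjoint sets. Hence the simultaneous owners of an instance form a chain of ancestors, and only the deepest one is still working on it.

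As the last step of its construction, a node makes each of its instances hold its own DAG. It compares adjacency matrices and performs the differing edge updates one at a time. It also removes the old marks and, if $i=L$, marks the ports of the free vertices. A node of depth $L$ afterwards passes all changes of its DAG and of $F$ to its instance.

For $i>1$, the instance previously held the DAG of the parent or a DAG left by a descendant of the parent. Every such DAG is within $\sum_{j\ge i}\Oh(K_j)=\Oh(K_i)$ edges of the parent's. For $i=1$, the old and new DAGs come from graphs that are $O(K_1)$ updates apart, and at most $n=\Oh(K_1)$ labels differ. In both cases $\Oh(K_i)$ operations per instance suffice.

Since $3^L=n^{o(1)}$, constructing a node of depth $i$ takes $\Oh(n^2+K_iU)$ time. This is spread evenly over $K_i\ge k$ updates, and one node of each depth is under construction at any time.
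\end{proof}

\subsection{Queries}\label{s:queries}

Let $\mathcal D$ be the data structure of Lemma~\ref{l:pred}. Given a source $s$, we add it to $F$ and mark its ports for the duration of the query. Form a graph on $F$ with the edges $E^+$ and with an edge $uv$ whenever $u^{\vout}$ reaches $v^{\vin}$ in $D$. A search from $s$ in this graph takes $\Oh(k^2)$ time. Let $v_1=s,v_2,\dots,v_q$ be the vertices in the order of discovery, and define ranks in $D$ by the sources $s_i=v_i^{\vout}$. For each $i>1$,
\begin{equation}\label{e:order}
v_jv_i\in E^+\text{ for some }j<i,\qquad\text{or}\qquad \rk(v_i^{\vin})<i.
\end{equation}

Cut any path of $G$ that starts at $s$ at the vertices of $F$. Each piece is an edge of $E^+$ or a path in $G^-$ with no free interior vertex. By Lemma~\ref{l:dag}(1), every vertex $v$ reachable from $s$ is therefore one of the $v_i$, or satisfies $\rk(v^{\vin})<\infty$.

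We compute the ranks of all vertices of $D$. For each vertex of finite rank other than the sources, we select an edge from a predecessor. When Lemma~\ref{l:pred} fails, which happens $\Oh(k)$ times, we scan all incoming edges. This takes $\Oh(nk)$ time in total. Since $D$ is acyclic, following the selected edges backwards from a vertex of rank $i$ leads to $s_i$.

Let $G'\subseteq G$ consist of $H$, $E^+$ and the originals of the selected edges. By Lemma~\ref{l:dag}(2), if $\rk(v^{\vin})=i$, then $v_i$ reaches $v$ in $G'$. With~\eqref{e:order} and induction on $i$, it follows that $s$ reaches every $v_i$ in $G'$. So $s$ reaches the same vertices in $G'$ as in $G$. The graph $G'$ has $\Oh(n)$ edges, and a search in it gives the tree.

For $\alpha=\rho$, updates and queries take $\Oh(n^{1+\rho})$ time. Both the hierarchy and Lemma~\ref{l:pred} tolerate adaptive operations. This proves Theorem~\ref{t:tree}.

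\section{Fully dynamic path reporting in general digraphs}\label{s:path}

Fix $1/2\le\alpha\le\beta<1$ and $\gamma,\delta\in(0,1)$. Let $k=\lceil n^\alpha\rceil$ and $w=\lceil n^\gamma\rceil$. We add two components to the data structure of Section~\ref{s:tree}.

\subsection{Additional components}

\paragraph{Vertices with few predecessors.}
We pair each instance of Lemma~\ref{l:pred} with an instance $\mathcal B$ of Lemma~\ref{l:tests}, built with exponent $\beta$ in place of $\alpha$. Both receive the same operations, and together they form $\mathcal D$. In $\mathcal B$ each vertex has $\Theta(w\log n)$ independent samplers, which are never replaced. An operation on $\mathcal B$ takes $\Oh(n^{\gamma+\mu(\beta)}+n^{2\beta})$ time.

Suppose a vertex has at least one and at most $w$ predecessors. Each of its samplers outputs any given predecessor with probability at least $1/(2w)$, so w.h.p.\ together they output all of them. We return the \emph{smallest} one. This takes $\Oh(n^{\gamma+\beta})$ time. As the answer is unique, Observation~\ref{o:unique} applies.

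\paragraph{Blocks.}
When a node of depth $L$ has built its DAG $D$, it also computes a topological order and cuts it into $\Oh(n^{1-\delta})$ \emph{blocks} of at most $n^\delta$ consecutive vertices. From then on $D$ only loses edges, so the order stays valid. A path between two vertices of one block therefore stays in that block. Let $D'$ consist of the edges of $D$ within blocks.

The node draws a fresh \emph{local sampler} for each vertex $x$ of $D$. For each set $X$ of this sampler, it adds to the block of $x$ an auxiliary sink with incoming edges from $X\cap N^-_{D'}(x)$. Each block, with its sinks, is stored in a separate instance of Theorem~\ref{t:san}. For any $u$ in the block of $x$, we can then decide whether $u$ reaches $x$, and evaluate the local sampler of $x$ on $N^-_{D'}(x)\cap R_{D'}(u)$, in $\Oh(n^{\rho\delta})$ time.

The preprocessing takes $\Oh(n^2+n^{1-\delta+\omega\delta})$ time and is spread over the $k$ updates of the node's construction. A later update of $G$ causes $\Oh(1)$ deletions, each costing $\Oh(n^{(1+\rho)\delta})$. The graph $D'$ undergoes $\Oh(k)$ deletions during the node's lifetime. By Lemma~\ref{l:bad}, w.h.p.\ only $\Oh(k)$ local samplers are ever bad in $D'$.

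\subsection{Queries}

Given $s$ and $t$, we compute the sources $s_1,\dots,s_q$ as in Section~\ref{s:queries} and prepare both parts of $\mathcal D$ for them. This takes $\Oh(n^{2\beta})$ time, in addition to the $O(1)$ marking operations.

For a vertex $x$ of finite rank, let $W_x$ be its set of predecessors. Let $A_x$ be the set of vertices other than $x$ that reach $x$ and have the same rank and block as $x$. We draw a fresh random set $Y$ of $\Theta((|V(D)|/w)\log n)$ vertices. The sets $W_x$ and $A_x$ are determined before $Y$ is drawn. So w.h.p.\ $Y$ intersects each of them that has more than $w$ elements. We compute the ranks of the vertices of $Y$ in $\Oh(n^{1-\gamma+\alpha})$ time, and copy these vertices into lists, one for each pair of a rank and a block.

We now walk backwards. If $t=v_i$ for some $i$, we start at $s_i$. Otherwise we start at $t^{\vin}$; if its rank is infinite, there is no $s\to t$ path. The walk ends at $s_1$. At a source $s_i$ with $i>1$, it uses~\eqref{e:order} to continue from $s_j$ or from $v_i^{\vin}$, and the rank decreases. At any other vertex $x$, it moves to a predecessor found by the first of the following steps that succeeds.
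\begin{enumerate}
\item Take the list for the rank and block of $x$. Discard its first element as long as that element is not in $A_x$. If an element $u\in A_x$ is now first, evaluate the local sampler of $x$ on the nonempty set $N^-_{D'}(x)\cap R_{D'}(u)$.
\item Request a predecessor from Lemma~\ref{l:pred}.
\item Scan $Y$ for a predecessor.
\item Obtain a predecessor from $\mathcal B$.
\end{enumerate}
A vertex found in step 1 lies on a path from $u$ to $x$, so it has their common rank. Step 4 is reached only if $W_x\cap Y=\emptyset$, and then $|W_x|\le w$, as $\mathcal B$ requires.

Each move either decreases the rank, or keeps the rank and goes backwards in the topological order. So no vertex is visited twice, and the walk arrives at $s_1$. By Lemma~\ref{l:dag}(2), the union of $H$, $E^+$ and the originals of the traversed edges contains an $s\to t$ path. A search finds a simple one in $\Oh(n)$ time.

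\begin{lemma}\label{l:walk}
W.h.p., the walk takes $\Oh(n^{1+\rho\delta}+n^{1+2\alpha+\gamma-\delta}+n^{1+\alpha-\gamma}+n^{\alpha+\beta+\gamma})$ time.
\end{lemma}

\begin{proof}
Step 1 makes $\Oh(1)$ block queries per visited vertex and per discarded element. Its total cost is $\Oh(n^{1+\rho\delta})$.

Step 2 is reached only if the local sampler of $x$ is bad or the list is empty. The former happens $\Oh(k)$ times. For the latter, fix a rank and a block, and let $x$ be the first vertex at which their list is found empty. Each discarded element lay outside $A_{x'}$, where $x'$ is either $x$ or an earlier vertex of the walk with this rank and block. As $x$ reaches $x'$, we have $A_x\subseteq A_{x'}$. Hence $A_x\cap Y=\emptyset$ and $|A_x|\le w$. All later vertices of the walk with this rank and block lie in $A_x$, so this list is found empty at most $w+1$ times. There are $\Oh(kn^{1-\delta})$ pairs of a rank and a block. Thus step 2 runs $\Oh(kn^{1-\delta}w)$ times, at cost $\Oh(k)$ each.

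By Lemma~\ref{l:pred}, steps 3 and 4 are reached $\Oh(k)$ times. One execution costs $\Oh(n^{1-\gamma})$ and $\Oh(n^{\beta+\gamma})$, respectively.
\end{proof}

We add the update costs, using Lemma~\ref{l:schedule} and the inequalities $2-\alpha\le\mu(\alpha)$, $2\alpha\le2\beta$ and $(1+\rho)\delta\le1+\rho\delta$. This gives the following trade-off.

\begin{lemma}\label{l:tradeoff}
Edge updates and path queries can be supported in $\Oh(n^\tau)$ worst-case time, correctly w.h.p.\ against an adaptive adversary, where $\tau$ is the maximum of
\begin{gather*}
\mu(\alpha),\qquad \gamma+\mu(\beta),\qquad 2\beta,\qquad 1+(\omega-1)\delta-\alpha,\\
1+\rho\delta,\qquad 1+2\alpha+\gamma-\delta,\qquad 1+\alpha-\gamma,\qquad \alpha+\beta+\gamma .
\end{gather*}
\end{lemma}

Take $\alpha=0.555$, $\beta=0.725$, $\gamma=0.105$ and $\delta=0.8$. By Theorem~\ref{t:mm}, the eight quantities are at most
\[
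1.4505,\quad 1.4499,\quad 1.45,\quad 1.445,\quad 1.4,\quad 1.415,\quad 1.45,\quad 1.385,
\]
respectively. This proves Theorem~\ref{t:path}.

\begin{remark}
The bounds available to~\cite{KMS22} were $\omega<2.373$, $\rho<0.529$, $\omega(1,0.55,1)<2.068$, $\omega(1,0.6,1)<2.094$ and $\omega(1,0.75,1)<2.188$; see~\cite{LU18}. By convexity they give $\mu(0.575)<1.506$. With these bounds alone, the choice $\alpha=0.575$, $\beta=0.75$, $\gamma=0.07$, $\delta=0.78$ yields $\tau<1.51$.
\end{remark}

{\small
\begin{thebibliography}{AGMN92}

\bibitem[AB24]{AB24} A.~Alokhina and J.~van den Brand. Fully dynamic shortest path reporting against an adaptive adversary. \emph{SODA}, 2024.

\bibitem[ABZ26]{ABZ26} A.~Amanov, M.~van den Berg, and J.~Zuiddam. Multiplying matrices via polynomials: exposition and barriers. arXiv:2610.30054, 2026.

\bibitem[AGMN92]{AGMN92} N.~Alon, Z.~Galil, O.~Margalit, and M.~Naor. Witnesses for Boolean matrix multiplication and for shortest paths. \emph{FOCS}, 1992.

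\bibitem[BBL+25]{BBLST25} A.~Bernstein, J.~Blikstad, J.~Li, T.~Saranurak, and T.-W.~Tu. Combinatorial maximum flow via weighted push-relabel on shortcut graphs. \emph{FOCS}, 2025.

\bibitem[BBST24]{BBST24} A.~Bernstein, J.~Blikstad, T.~Saranurak, and T.-W.~Tu. Maximum flow by augmenting paths in $n^{2+o(1)}$ time. \emph{FOCS}, 2024.

\bibitem[BCK+23]{BCK23} J.~van den Brand, L.~Chen, R.~Kyng, Y.~P.~Liu, R.~Peng, M.~Probst Gutenberg, S.~Sachdeva, and A.~Sidford. A deterministic almost-linear time algorithm for minimum-cost flow. \emph{FOCS}, 2023.

\bibitem[BGS20]{BGS20} A.~Bernstein, M.~Probst Gutenberg, and T.~Saranurak. Deterministic decremental reachability, SCC, and shortest paths via directed expanders and congestion balancing. \emph{FOCS}, 2020.

\bibitem[BK23]{BK23} J.~van den Brand and A.~Karczmarz. Deterministic fully dynamic SSSP and more. \emph{FOCS}, 2023.

\bibitem[BNS19]{BNS19} J.~van den Brand, D.~Nanongkai, and T.~Saranurak. Dynamic matrix inverse: improved algorithms and matching conditional lower bounds. \emph{FOCS}, 2019.

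\bibitem[CGL+20]{CGL20} J.~Chuzhoy, Y.~Gao, J.~Li, D.~Nanongkai, R.~Peng, and T.~Saranurak. A deterministic algorithm for balanced cut with applications to dynamic connectivity, flows, and beyond. \emph{FOCS}, 2020.

\bibitem[DI05]{DI05} C.~Demetrescu and G.~F.~Italiano. Trade-offs for fully dynamic transitive closure on DAGs: breaking through the $O(n^2)$ barrier. \emph{J.~ACM}, 52(2), 2005.

\bibitem[DS87]{DS87} P.~Dietz and D.~Sleator. Two algorithms for maintaining order in a list. \emph{STOC}, 1987.

\bibitem[HJS26]{HJS26} B.~Haeupler, Y.~Jiang, and T.~Saranurak. DAG projections: reducing distance and flow problems to DAGs. arXiv:2604.04752, 2026.

\bibitem[HR25]{HR25} B.~Haeupler and A.~Roeyskoe. Maintaining routing structures under deletions via self-pruning. arXiv:2507.13044, 2025.

\bibitem[KMS22]{KMS22} A.~Karczmarz, A.~Mukherjee, and P.~Sankowski. Subquadratic dynamic path reporting in directed graphs against an adaptive adversary. \emph{STOC}, 2022. arXiv:2203.16992.

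\bibitem[KRV09]{KRV09} R.~Khandekar, S.~Rao, and U.~Vazirani. Graph partitioning using single commodity flows. \emph{J.~ACM}, 56(4), 2009.

\bibitem[Lou10]{Lou10} A.~Louis. Cut-matching games on directed graphs. arXiv:1010.1047, 2010.

\bibitem[LU18]{LU18} F.~Le Gall and F.~Urrutia. Improved rectangular matrix multiplication using powers of the Coppersmith--Winograd tensor. \emph{SODA}, 2018.

\bibitem[MGS25]{MGS25} S.~Meierhans, M.~Probst Gutenberg, and T.~Saranurak. Expander pruning with polylogarithmic worst-case recourse and update time. arXiv:2504.00544, 2025.

\bibitem[NSW17]{NSW17} D.~Nanongkai, T.~Saranurak, and C.~Wulff-Nilsen. Dynamic minimum spanning forest with subpolynomial worst-case update time. \emph{FOCS}, 2017.

\bibitem[Ope26]{Ope26} OpenAI. An upper bound of $9/4$ for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.

\bibitem[San04]{San04} P.~Sankowski. Dynamic transitive closure via dynamic matrix inverse. \emph{FOCS}, 2004.

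\bibitem[Sei95]{Sei95} R.~Seidel. On the all-pairs-shortest-path problem in unweighted undirected graphs. \emph{J.~Comput.\ Syst.\ Sci.}, 51(3), 1995.

\bibitem[Sub26]{Sub26} Subquadratic time matrix multiplication data structures beyond the dual exponent, with applications. arXiv:2612.46974.

\bibitem[Uzn26]{Uzn26} P.~Uzna\'nski. Rectangular matrix multiplication from polynomial products. arXiv:2610.10494, 2026.

\end{thebibliography}
}

\end{document}
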